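# A shape theorem for sets transported by an Ornstein–Uhlenbeck flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact subset of $\mathbb R^d$, $d\ge2$, is transported by a smooth, isotropic, divergence-free Gaussian velocity field of Ornstein–Uhlenbeck type. If the set has dimension greater than $d-1$, then its image at time $t$, divided by $t$, is shown to converge almost surely to a ball of non-random positive radius, which does not depend on the set. The diameter therefore has an exact linear growth rate, and the sausage swept out by the set has volume asymptotic to a constant times $t^d$. The crossing arguments used for planar white-noise flows are replaced by estimates on the Riesz energy of transported measures.

**AMS subject classification** 60K37, 60G60, 37H10, 76F25

## 1 Introduction

This paper concerns the growth of a set carried, without molecular diffusion, by a random incompressible flow. One may think of a patch of pollutant in the ocean or the atmosphere. Typical particles move diffusively, but the patch is drawn out into filaments whose tips travel much further. We ask whether the tips have a definite speed and whether the contaminated region has a definite shape.

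Fix $d\ge2$ and $\nu\ge0$. Let $m$ be a finite, non-zero, rotation-invariant measure on $\mathbb R^d\setminus\{0\}$ having all moments. Let $u$ be the centred stationary Gaussian field on $\mathbb R\times\mathbb R^d$ with
$$
\mathbb E\,u(t,x)\otimes u(0,0)=\int e^{-(1+\nu|k|^2)|t|}\cos(k\cdot x)\Big(I-\frac{k\otimes k}{|k|^2}\Big)\,m(dk).
$$
For $\nu=0$ this is the Ornstein–Uhlenbeck field with a single correlation time. For $\nu>0$ it solves a stochastic Stokes equation with friction. Write $\phi_{a,t}$ for the flow of $\dot x=u(t,x)$ and set $\phi_t=\phi_{0,t}$. Write $B(z,r)$ for a closed ball and $B(r)=B(0,r)$. For compact $K$ and $\rho>0$, define the sausage
$$
S_t^\rho=\bigcup_{0\le a\le t}\big(\phi_a(K)+B(\rho)\big).
$$
We shall show (Theorem 7.2) that there is a constant $v\in(0,\infty)$ such that, whenever $\dim_H K>d-1$, both $\phi_t(K)/t$ and $S_t^\rho/t$ converge almost surely to $B(v)$.

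Linear growth of the diameter was conjectured by Carmona; see [2]. For velocity fields which are white in time, linear upper and lower bounds were proved by Cranston, Scheutzow and Steinsaltz [6], [7], [15]. Cranston and Scheutzow [5] obtained linear growth for planar Ornstein–Uhlenbeck fields with finitely many modes. These bounds do not match. Dolgopyat, Kaloshin and Koralov [9] found an exact speed and shape for periodic white-noise flows in the plane, and van Bargen [1] did so, in probability, for planar isotropic Brownian flows. Both proofs depend on planar topology. We know of no published result giving an exact speed when $d\ge3$, or for fields correlated in time.

The difficulty is that the leading part of $\phi_t(K)$ is exponentially thin, so it is not clear that it can continue as fast as a ball would. We measure it instead by its $s$-energy. Subadditivity then gives a speed for each $s$, namely that of the slowest set of bounded $s$-energy. The main step is to show that even the slowest set can imitate the fastest trajectory, for a suitable $s$. A fast trajectory contains a stretch along which, for some $k$, a $(d-k)$-dimensional disc of moderate size travels with it. A set of bounded $s$-energy, with $s$ slightly above $k$, meets this disc with probability bounded below, and its energy is still under control at the far end.

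Section 2 collects facts about the field, and Section 3 treats the motion of two points. In Section 4 we show that a measure can be steered at positive speed while its energy is kept bounded. Section 5 contains the subadditive argument. In Section 6 we examine fast trajectories, and in Section 7 we deduce the shape theorem.

Constants $c,C$ may change from line to line. Random choices of points and sets are made universally measurable by the Jankov–von Neumann selection theorem.

## 2 Review of the velocity field and first bounds on the flow

Set $\mathcal A=1-\nu\Delta$ and let $H$ be the Cameron–Martin space of $u(0)$. It embeds continuously in $C_b^n$ for all $n$. The field solves
$$
du=-\mathcal Au\,dt+(2\mathcal A)^{1/2}dW
$$
for a cylindrical Wiener process $W$ on $H$. Write $(\mathcal F_t)$ for its filtration, $\mathbb P$ for the stationary law and $\mathbb P_f$ for the law starting from $f$. Thus $u(t)=e^{-t\mathcal A}u(0)+\zeta(t)$, where $\zeta$ is centred and independent of $u(0)$. Under $\mathbb P$, the field $(-u(-t))$, which generates the inverse flow, has the same law as $u$.

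Set
$$
|f|_y=\max_{0\le j\le4}\|D^jf(y)\|,\qquad N_z(f)=\sup_y\big(|f|_y-|y-z|/10\big).
$$
Then
$$
|e^{-t\mathcal A}f|_y\le e^{-t}\big(N_z(f)+|y-z|/10\big)+Ce^{-t/2}.\tag{2.1}
$$
The suprema of $|u(t)|_y$ under $\mathbb P$, and of $|\zeta(t)|_y$, over unit space-time cubes have uniform Gaussian tails. Hence $N_z(u(t))$ has Gaussian tails under $\mathbb P$, and so does
$$
M(a,b;z)=\sup_{a\le t\le b}\sup_y\big(|\zeta(t)|_y-|y-z|/20\big).
$$

We need three further facts. First, square-integrable functionals of time intervals at distance $t$ have correlation at most $e^{-t}$. Chen, Dafnis and Paouris [3, Theorem 1] show that, if the joint covariance of centred jointly Gaussian vectors $\xi_j$ is at most $p$ times its block diagonal, then $\mathbb E\prod\Psi_j(\xi_j)\le\prod\|\Psi_j(\xi_j)\|_p$ for $\Psi_j\ge0$. Since $3+2/(e-1)<5$, finite-dimensional approximation gives
$$
\mathbb E\prod_j\Psi_j\le\prod_j\|\Psi_j\|_5\tag{2.2}
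$$
whenever $T\ge1$ and $\Psi_j\ge0$ depends only on the field during $[jT,(j+1)T]$.

Second, for $0\le t\le1$,
$$
u(t)=a_tu(0)+a_{1-t}u(1)+\beta(t),\qquad a_t=\sinh((1-t)\mathcal A)/\sinh\mathcal A .
$$
Here $a_t$ is convolution with a signed measure of bounded mass and first moment. The Gaussian *bridge* $\beta$ is independent of the field outside $(0,1)$. Its Cameron–Martin space contains the smooth band-limited paths in $H$ supported in $(0,1)$, so is dense in $L^1([0,1];H)$.

Third, describe a pair $(x,x+r\theta)$ by $p=(x,r,\theta)$, where $|\theta|=1$ and $r=0$ is allowed. Set
$$
J_pf=\Big(f(x),\ (1+r)\int_0^1Df(x+ar\theta)\theta\,da\Big).
$$
Regarding $J_p$ as a map $H\to\mathbb R^{2d}$, we have, uniformly in $p$,
$$
J_pJ_p^*\ge cI.\tag{2.3}
$$
Indeed, a null vector would give $(\xi,\xi')\ne0$ such that $\xi+e^{irk\cdot\theta}\xi'$, or $\xi+i(k\cdot\theta)\xi'$ when $r=0$, is parallel to $k$ for all $k$ on some sphere. The imaginary part forces $\xi'=0$, and then $\xi=0$. Uniformity follows from continuity, because the covariance tends to $0$ at spatial infinity.

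The next bound uses the path-counting argument familiar from greedy lattice animals [4].

**Lemma 2.1.** *For all $f$, $z$ and integers $n\ge1$,*
$$
\mathbb E_f\exp\Big(\sup_{x\in B(z,\sqrt d)}\int_0^n|u(t)|_{\phi_t(x)}\,dt\Big)\le e^{C(n+N_z(f))}.
$$

*Proof.* Write $L$ for the integral along one trajectory, and note that $L$ bounds its length. Let $z_j$ be the lattice point nearest to $\phi_j(x)$. Set $M_j=M(j,j+1;z_j)$ and $N=N_z(f)$. By (2.1),
$$
L\le N+Cn+\sum_jM_j+\tfrac3{20}L,\qquad \sum_j|z_{j+1}-z_j|\le L+Cn.
$$
Hence $L=2L-L\le C(N+n)+4\sum M_j-\sum|z_{j+1}-z_j|$.

For a deterministic sequence $(z_j)$ we have $\mathbb E\exp(4\sum M_j)\le C^n$. This follows from (2.2) when $\zeta$ is replaced by the stationary field, and then for $\zeta$ by Jensen's inequality. It remains to sum over sequences, using $\sum_{z\in\mathbb Z^d}e^{-|z|}<\infty$. ∎

Along a trajectory, the derivative of the flow, its inverse and the second derivative are bounded by $e^{3L}$. Apply the lemma forwards and backwards in time and take a union bound. We obtain a constant $\Lambda\ge1$ such that, under $\mathbb P$, the following event $\Omega_\ell$ fails with probability $O(\ell^{-j})$ for every $j$.

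* Let $0\le a<b\le\ell^2$ with $b-a\ge\ell$, and let $x(\cdot)$ be any trajectory with $x(a)$ or $x(b)$ in $B(\ell^2)$. Then its length on $[a,b]$ is at most $\Lambda(b-a)$, and $D\phi_{a,b}$, $(D\phi_{a,b})^{-1}$ and $D^2\phi_{a,b}$ at $x(a)$ have norm at most $e^{\Lambda(b-a)}$.
* We have $N_z(u(t))\le\ell$ whenever $|z|\le\ell^2$ and $0\le t\le\ell^2$.

## 3 Estimates for the two-point motion

**Lemma 3.1.** *For each $R\ge1$ there are a constant $C$ and a set $\mathcal G$ of bridge paths with the following property. Condition on $u(0)$ and $u(1)$, and suppose that both have $N_0\le R$. Let $x,x'\in B(R)$ with $r=|x-x'|>0$. Then, restricted to $\{\beta\in\mathcal G\}$, the law of $(\phi_1(x),\phi_1(x')-\phi_1(x))$ has a density $p$ satisfying*
$$
C^{-1}r^{-d}1_{\{|y|\le R,\ r/4\le|w|\le4r\}}\le p(y,w)\le Cr^{-d}1_{\{|y|\le C,\ |w|\le Cr\}}.
$$
*The same holds for $(\phi_1(x),D\phi_1(x)w_0)$, for any $w_0$ with $|w_0|=r>0$.*

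*Proof.* For $0\le r\le2R$ and $|\theta|=1$, set
$$
\Xi=\big(\phi_1(x),\ (\phi_1(x+r\theta)-\phi_1(x))/r\big),
$$
extended continuously to $r=0$. We must bound the density of $\Xi$ uniformly. The parameters $(u(0),u(1),x,r,\theta)$ lie in a compact set, when fields are given the $C^3_{\rm loc}$ topology.

Near any velocity field of at most linear growth, $\Xi$ is a $C^1$ function of the field in $L^1([0,1];C^3(B'))$, for a large ball $B'$. Its derivative is continuous in all the parameters. By (2.3) and variation of constants, the derivative maps $L^1([0,1];H)$ onto $\mathbb R^{2d}$. It is therefore invertible on some $2d$-dimensional subspace $E$ of the Cameron–Martin space of $\beta$. Decompose $\beta=\beta_E+\beta'$ into independent Gaussian parts, with $\beta_E\in E$. On a small convex neighbourhood of the given field, and for nearby parameters, $\beta_E\mapsto\Xi$ is injective, with Jacobian bounded above and below.

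Let $\mathcal G_n$ be the set of bridge paths with $|\beta(t)-\beta(t')|_y\le n(1+|y|)|t-t'|^{1/3}$ for all $t,t',y$. It is relatively compact, and its probability tends to $1$ as $n\to\infty$. Cover its closure and the parameter set by finitely many neighbourhoods as above, and condition on $\beta'$ in each. This gives the upper bound for $\mathcal G_n$, for every $n$.

For the lower bound, fix parameters and a target $(y,w)$ with $|y|\le R$ and $1/4\le|w|\le4$. Join $(x,\theta)$ to $(y,w)$ by a smooth path whose second component avoids $0$. By (2.3), this path is followed when $\beta$ equals some $\beta_*\in C([0,1];H)$. Take $E$ as above at $\beta_*$, and take a Cameron–Martin path $h$ very close to $\beta_*$. With positive probability $\beta'$ is close to $h-h_E$. By the inverse function theorem, $\Xi$ then covers a fixed ball about $(y,w)$ as $\beta_E$ ranges near $h_E$. This gives a lower bound near the chosen parameters and target, which persists on $\mathcal G_n$ for large $n$. Take a finite cover, and then $\mathcal G=\mathcal G_n$ with $n$ large. ∎

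Part (a) of the next lemma is the known spectral gap for the Lagrangian process; see [10] and [12, Chapter 12].

**Lemma 3.2.** *Under $\mathbb P$, the process $\eta_t=u(t,\phi_t(0)+\cdot)$ is stationary, and the following hold for any unit vector $\theta$.*

*(a) If $U(\eta_0)$ is centred, then $\|\mathbb E(U(\eta_t)\mid\mathcal F_a)\|_2\le e^{-(t-a)}\|U(\eta_0)\|_2$ for $0\le a\le t$.*

*(b) There is $c_0>0$ such that $\mathbb P(|D\phi_t(0)\theta|\le e^{c_0t})\to0$ as $t\to\infty$.*

*(c) Let $w$ and $t$ be independent and uniform on $B(r)$ and $[0,\tau]$. Then, for each $R$, we have $\mathbb P(|\theta\cdot(\phi_t(w)-\phi_t(0))|\le R)\to0$ as $\tau r^d\to\infty$.*

*Proof.* Let $Z_t^w$ denote either $\phi_t(w)-\phi_t(0)$ or $D\phi_t(0)w$. Then $(\eta_t,Z_t)$ is Markov. Let $P_t$ evolve its densities with respect to $\mathrm{law}(u(0))\otimes dw$, and let $\Pi$ denote integration over $\eta$.

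Approximate the flow by freezing $u$ on time intervals of length $h$. A frozen step preserves the reference measure, by homogeneity and incompressibility. Updating the field also preserves it, fixes the range of $\Pi$, and contracts the range of $1-\Pi$ by $e^{-h}$. Letting $h\to0$ gives stationarity. By weak lower semicontinuity it also gives, in $L^2$,
$$
\|\psi_t\|^2+2\int_0^t\varepsilon_a^2\,da\le\|\psi\|^2,\qquad \psi_t=P_t\psi,\quad\varepsilon_t=\|(1-\Pi)\psi_t\|.
$$
The same argument without the variable $w$ gives (a), by duality.

Set $g_t=\Pi\psi_t$ and $\mathcal E(g)=\|g\|^2-\|\Pi P_1g\|^2$. The quadratic form $Q(\psi)=\|\psi\|^2-\|P_1\psi\|^2$ lies between $0$ and $\|\psi\|^2$, so
$$
\mathcal E(g_t)=Q(g_t)+\|(1-\Pi)P_1g_t\|^2\le2Q(\psi_t)+2\varepsilon_t^2+(\varepsilon_t+\varepsilon_{t+1})^2.
$$
Therefore
$$
\int_0^\infty\big(\mathcal E(g_t)+\varepsilon_t^2\big)\,dt\le C\|\psi\|^2.\tag{3.1}
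$$

Since $\phi_1^{-1}$ and $\phi_1$ have the same law, $\mathcal E(g)=\int\operatorname{var}g(Z_1^w)\,dw$. Fix $R'$, set $A_j=B(2^{-j}R')\setminus B(2^{-j-1}R')$, and let $m_j$ be the mean of $g$ on $A_j\cup A_{j+1}$. The lower bound in Lemma 3.1 gives
$$
\sum_{j\ge0}\int_{A_j\cup A_{j+1}}(g-m_j)^2\le C(R')\mathcal E(g).
$$
The left side controls $\sum|A_j|(m_{j+1}-m_j)^2$. This controls $\sum|A_j|(m_j-m_0)^2$, because $|A_j|$ decays geometrically. Hence
$$
\int_{B(R')}(g-m_0)^2\le C(R')\mathcal E(g).\tag{3.2}
$$

In the linearized case the constant does not depend on $R'$, and letting $R'\to\infty$ gives $\|g\|^2\le C\mathcal E(g)$. By (3.1), $\int_0^\infty\|\psi_t\|^2dt\le C\|\psi\|^2$, so $\|P_t\|\le Ce^{-ct}$. For $w$ uniform on $B(1)$ we obtain $\mathbb P(|Z^w_t|\le e^{c_0t})\le Ce^{dc_0t/2-ct}$. With isotropy, this proves (b).

In (c), $\|\psi\|^2\le Cr^{-d}$, so the time average of $\mathcal E(g_t)$ tends to $0$. Also $m_0\le C(R')^{-d}$, since $g_t$ is a probability density. As $R'$ is arbitrary, (3.2) shows that $|Z_t^w|\to\infty$ in probability. The law of $Z^w_t$ is rotation-invariant, so (c) follows. ∎

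We shall need similar statements for a given initial field, and $\mathbb P_f$ may be singular with respect to $\mathbb P$. We use an asymptotic coupling, in the spirit of [13].

**Lemma 3.3.** *Fix $R$ and suppose that $N_0(f),|x|,r\le R$. Start the pair $(x,r,\theta)$ at time $1$. Set $X_t=\phi_{1,t}(x)$, and let $Z_t$ be the separation of the pair, or $D\phi_{1,t}(x)\theta$ if $r=0$. The following hold uniformly in $f,x,r,\theta$ and $t\ge1$.*

*(a) For any event $E$ determined by $(X,Z)$ on $[1,t]$, and all $a,j\ge1$,*
$$
\mathbb P_f(E)\le C_ja^{-j}+e^{a^2}\mathbb P(E)^{1/2}.
$$

*(b) $\mathbb E_fN_{X_t}(u(t))\le C$.*

*(c) $\mathbb E_f|\mathbb E_f(X_t-x\mid\mathcal F_1)|\le C$.*

*Proof.* Add to $\mathcal F_0$ an independent stationary sample $\tilde f$. Write $p_t$ for the pair at time $t$, and set
$$
h_t=e^{-t\mathcal A}(f-\tilde f),\qquad c_t=J_{p_t}^*(J_{p_t}J_{p_t}^*)^{-1}J_{p_t}h_t\quad(t\ge1).
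$$
Note that $c_1$ is $\mathcal F_0$-measurable, and set $c_t=tc_1$ for $t\le1$. The field $\tilde u=u-h+c$ satisfies $J_{p_t}\tilde u(t)=J_{p_t}u(t)$ for $t\ge1$, so it generates the same motion $(X,Z)$. Moreover $\tilde u(0)=\tilde f$ and
$$
d\tilde u=-\mathcal A\tilde u\,dt+(2\mathcal A)^{1/2}(dW+b_t\,dt),\qquad b_t=(2\mathcal A)^{-1/2}(\dot c_t+\mathcal Ac_t).
$$

We have $|\zeta(t)|_y+|\tilde f|_y\le Y_0(1+t+|y|)^{1/2}$, where $Y_0\ge1$ has all moments. By (2.1), the pair stays in $B(CY_0^2t^2)$ up to time $t$. The operator $J_p^*$ and its first derivatives are bounded as maps into the domain of $\mathcal A$ in $H$, if we use coordinates $(x,r,\theta)$ for $r\le1$ and the two positions for $r\ge1$. The speeds of these coordinates are bounded by $C|u(t)|_y$ at points $y$ within distance $1$ of the pair. Hence, by (2.1) and (2.3),
$$
\|b_t\|_H+\|c_t\|_H\le Ye^{-t/3},
$$
where all moments of $Y$ are uniformly bounded.

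Replace $b_t$ by $0$ whenever its norm exceeds $ae^{-t/3}$, and call the resulting field $\tilde u^a$. It equals $\tilde u$ on $\{Y\le a\}$. By Girsanov's theorem, $\tilde u^a$ has the stationary law under a measure $\mathbb Q$, and the density $D_t=d\mathbb P_f/d\mathbb Q|_{\mathcal F_t}$ has norm at most $e^{a^2}$ in $L^2(\mathbb Q)$. Cauchy–Schwarz now gives the inequality in (a) for any event concerning $\tilde u$ up to time $t$.

Apply this with $a=\sqrt\lambda$ to $\{N_{X_t}(2\tilde u(t))>\lambda\}$, whose stationary probability is at most $Ce^{-c\lambda^2}$. We find that all moments of $N_{X_t}(2\tilde u(t))$ are bounded. By convexity,
$$
2N_{X_t}(u(t))\le N_{X_t}(2\tilde u(t))+N_{X_t}(2h_t-2c_t).
$$
The last term has bounded moments by (2.1) and the bounds above, since $2e^{-t}<1$. This proves (b), and indeed bounds all moments.

For (c), set $V_t=u(t,X_t)$ and take $t\ge2$ and $a=t^{1/4}$. Let $V_t'$ be the velocity at time $t$ of the $\tilde u^a$-trajectory started from $x$ at time $1$, replaced by $0$ if its norm exceeds $t$. Then $\mathbb E_f|V_t-V_t'|\le Ct^{-2}$, and $V'_t$ is centred under $\mathbb Q$ by symmetry. In $L^2(\mathbb Q)$,
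$$
\|D_{t/2}\|_2\le e^{\sqrt t},\qquad\|D_t-D_{t/2}\|_2\le Ce^{2\sqrt t-t/6}.
$$
Let $\xi$ be an $\mathcal F_1$-measurable vector with $|\xi|\le1$. Lemma 3.2(a) gives
$$
|\mathbb E_f\,\xi\cdot V_t'|\le C\|D_t-D_{t/2}\|_2+Ce^{-t/2}\|D_{t/2}\|_2.
$$
Thus $|\mathbb E_f\,\xi\cdot V_t|\le Ct^{-2}$, and (c) follows on integrating. ∎

## 4 Steering a measure of finite energy

Let $s\in[\frac12,d-\frac12]$. All constants in this section are independent of $s$. Set
$$
I_s(\mu)=\iint(|x-x'|\wedge1)^{-s}\mu(dx)\mu(dx').
$$
A *patch* is a pair $(z,\mu)$, where $\mu$ is a probability measure on $B(z,\sqrt d)$ with $I_s(\mu)<\infty$. Given a field $f$ and a target $y$, define its *cost* by
$$
F_y(z,\mu,f)=\sqrt{D^2+|z-y|^2}+\kappa\log I_s(\mu)+\kappa'N_z(f).
$$
The constants $D,\kappa'\ge1\ge\kappa>0$ are chosen below. We write $\phi\mu$ for an image measure, and we allow independent auxiliary randomness.

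**Lemma 4.1.** *The constants may be chosen, together with $\lambda,F_*>0$, so that the following holds. For any patch $(z,\mu)$ and any $f,y$, there are a stopping time $\sigma\in[1,C]$, and a patch $(z',\mu')$ and variable $G\ge0$ determined at time $\sigma$, such that $\mu'\le e^G\phi_\sigma\mu$ and*
$$
\mathbb E_fe^{\lambda F'}\le e^{-c}e^{\lambda F}+C1_{\{F\le F_*\}},\qquad\mathbb E_f(G+F'-F)\le C.
$$
*Here $F=F_y(z,\mu,f)$ and $F'=F_y(z',\mu',u(\sigma))$.*

*Proof.* Take $z=0$, and write $N=N_0(f)$ and $I=I_s(\mu)$.

Every step has the following form. We split each lattice cube into at most two cells, possibly depending on the field. We choose a point $z'$ whose conditional law, given the field and $\sigma$, is at most $2\phi_\sigma\mu$. We let $\mu'$ be $\phi_\sigma\mu$ conditioned on the cell of $z'$, and let $e^{-G}$ be the mass of that cell. Summing over cells gives
$$
G\le(d+1)\log(1+|z'|)+\log Y,\qquad Y\ge1,\quad\mathbb E_fY\le C.\tag{4.1}
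$$
Also $I_s(\mu')$ is $e^{2G}$ times the energy of $\phi_\sigma\mu$ restricted to the cell. If $1\le\sigma\le t$ and $M=M(0,t;0)$, then (2.1) and Gronwall's lemma give
$$
|z'|+N_{z'}(u(\sigma))+\log_+\big(I_s(\phi_\sigma\mu)/I\big)\le C_t(N+M+1).\tag{4.2}
$$
In a *unit step*, $\sigma=1$, the cells are the cubes, and $z'$ is sampled from $\phi_1\mu$.

*Case 1: the field is large.* Take a unit step. Then $|z'|\le2(N+M+C)$, and so $N_{z'}(u(1))\le0.6N+C(M+1)$ by (2.1). For a suitable $\kappa'$, it follows that
$$
G+F'-F\le-N+C(M+1)+3\log Y.
$$
Fix $N_*$ so that the right side has mean at most $-1$ when $N=N_*$. We use this step whenever $N\ge N_*$.

Suppose from now on that $N<N_*$. Choose $R_0\ge N_*+\sqrt d$ with $\mathbb P_f(N_0(u(1))\le R_0)\ge1/2$ for all such $f$. Apply Lemma 3.1 with $R=R_0$ and set
$$
E=\{N_0(u(1))\le R_0,\ \beta\in\mathcal G\}.
$$
Then $\mathbb P_f(E)\ge p_0>0$. If $E$ fails, we end with a unit step, which contributes at most $C$ to the mean of $F'-F$. On $E$ we continue for a further time $t$, specified below.

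Set $\psi=\phi_{1,1+t}$. Let $x,x'$ be independent samples from $\mu$, set $r=|x-x'|$, and let $X,X'$ be their images at time $1+t$. For $\Psi\ge0$ depending only on the field from time $1$ onwards, Lemma 3.1 gives
$$
\mathbb E_f\big(1_E\Psi(\phi_1x,\phi_1x'-\phi_1x)\mid x,x'\big)\le Cr^{-d}\int_{B(C)}\int_{B(Cr)}\mathbb E_f\Psi(\xi,w)\,dw\,d\xi.\tag{4.3}
$$
With Lemma 3.3(b) and (c), this yields, uniformly in $t$,
$$
|\mathbb E_f1_EX|\le C,\qquad\mathbb E_f1_EN_X(u(1+t))\le C,\qquad\mathbb E_f1_E|X|\le C(1+t).\tag{4.4}
$$
In particular $\mathbb E_fG\le C\log(2+t)$. Since $\psi$ preserves volume,
$$
\int_{B(Cr)}(|\psi(\xi+w)-\psi(\xi)|\wedge1)^{-s}dw\le Cr^{d-s},\tag{4.5}
$$
and so $\mathbb E_f1_EI_s(\phi_{1+t}\mu)\le CI$. Finally, the first term of the cost increases by at most $e\cdot z'+|z'|^2/(2D)$, where $e=-y/\sqrt{D^2+|y|^2}$.

We set $\kappa=a/\tau$, and choose $a$, $R$, $\tau$ and $D$ large, in that order. The last choice ensures that $\mathbb E_f|z'|^2\le D$ in the next two cases.

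*Case 2: the energy is large.* Take $t=\tau$ and $z'=X$. Call $\xi$ *stretched* if $\|D\psi(\xi)\|\ge e^{c_0\tau}$ and $\|D^2\psi\|\le e^{\Lambda\tau}$ on $B(\xi,1)$. Split each cube according to whether the preimage under $\psi$ is stretched. By (4.3) and Lemmas 2.1, 3.2(b) and 3.3(a), the probability that $E$ occurs and $\phi_1x$ is not stretched tends to $0$ as $\tau\to\infty$.

At a stretched point, $D\psi$ has a singular value at most $\delta=e^{-c_0\tau/d}$. If $r\le e^{-(\Lambda+c_0)\tau}$, then $\psi(B(\xi,Cr))$ lies within $C\delta r$ of a hyperplane through $\psi(\xi)$, and has volume $Cr^d$. Divide this set at distances $r/b$ and $br$ from $\psi(\xi)$, where $b=\delta^{-1/(4d)}$. The bound (4.5) improves to
$$
Cr^{d-s}\big(b^{s-d}+\delta b^{s+d-1}+b^{-s}+r^s\big)\le Ce^{-c_1\tau}r^{d-s}.
$$
For larger $r$ we keep (4.5). By (4.3), the mean on $E$ of the energy of the stretched part of $\phi_{1+\tau}\mu$ is at most
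$$
C\big(e^{-c_1\tau}I+e^{d(\Lambda+c_0)\tau}\big).
$$
This is at most $Ce^{-c_1\tau}I$ if $\log I\ge C_2\tau$, for a suitable constant $C_2$. In that case,
$$
\mathbb E_f(F'-F)\le C+\kappa\big(C\log\tau-c_1\tau(p_0-o(1))\big)\le-1,
$$
for $a$ and then $\tau$ large.

*Case 3: the target is far away.* Suppose that $\log I<C_2\tau$ and $|y|\ge D$, so that $|e|\ge1/\sqrt2$. Set $r_0=e^{-4C_2\tau}$. Then $r\ge r_0$ with probability at least $1/2$, independently of $E$. Take $t$ uniform on $[0,\tau r_0^{-d}]$ and use cubes as cells. Let $z'$ be whichever of $X,X'$ has the smaller scalar product with $e$. Thus
$$
e\cdot z'=\tfrac12e\cdot(X+X')-\tfrac12|e\cdot(X-X')|.
$$
By (4.3) and Lemmas 3.2(c) and 3.3(a),
$$
\mathbb P_f\big(E,\ |e\cdot(X-X')|\ge R\big)\ge p_0/2-o(1).
$$
Since $\log(2+t)\le C\tau$, we obtain from (4.4)
$$
\mathbb E_f(F'-F)\le C+Ca-\tfrac12R\,(p_0/2-o(1))\le-1,
$$
for $R$ and then $\tau$ large.

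In each of the three cases, we have bounded $F'-F$ above by a variable of mean at most $-1$. The modulus of that variable is at most a constant plus multiples of $M$ and of terms $\log_+Y'$ with $\mathbb E_fY'\le C$. (Here we retain the actual increment of the first term of the cost, which is at most $|z'|$ in modulus.) It therefore has a uniformly bounded exponential moment. Hence $\mathbb E_fe^{\lambda(F'-F)}\le e^{-c}$ for small $\lambda$.

If no case applies, then $F\le F_*:=2D+aC_2+\kappa'N_*$, and a unit step suffices. The second inequality of the lemma was shown in Case 1, and otherwise follows from (4.1) and (4.2). ∎

For compact $A$, let $F_y(A,f)$ be the least cost of a patch carried by $A$. By lower semicontinuity, the minimum is attained if finite, and is lower semicontinuous in $(A,f)$. It is $1$-Lipschitz in $y$. Define the stopping time
$$
T(A,y)=\inf\{t\ge0:F_y(\phi_t(A),u(t))\le F_*\}.
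$$

**Lemma 4.2.** *(a) We have $\mathbb E_fe^{cT(A,y)}\le e^{\lambda F_y(A,f)}$. In particular, $\mathbb E_fT(A,y)\le C_1F_y(A,f)$ for a constant $C_1$.*

*(b) Given a patch $(z,\mu)$ of cost $F$ and a time $t\ge1$, there is a patch $(z',\mu')$ at time $t$, of cost $F'$, such that*
$$
\mu'\le e^G\phi_t\mu,\qquad\mathbb E_fG\le C(t+F),\qquad\mathbb E_fe^{cF'}\le C(1+e^{\lambda F-ct}).
$$

*Proof.* Iterate Lemma 4.1, obtaining times $\sigma_n$ and costs $F_n$. Until $F_n\le F_*$, the sequence $e^{\lambda F_n+cn}$ is a supermartingale. Since $\sigma_n\le Cn$, this gives (a).

For (b), let $t_*$ bound the duration of a step, and stop at the first $n$ with $\sigma_n\ge t-t_*-1$. Every step lasts at least one unit of time, so for small $c$,
$$
\mathbb E_fe^{\lambda F_n+c\sigma_n}\le e^{\lambda F}+Ce^{ct}.
$$
The sum of the losses $G$ has mean at most $F+Ct$. Finish with a step of duration $t-\sigma_n\in[1,t_*+1]$, to which (4.1) and (4.2) apply. ∎

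## 5 Existence of a time constant for each energy exponent

Following the stable norm construction of [9], we take the worst case over initial sets. A waiting argument is needed in addition, because the field remembers its past.

**Theorem 5.1.** *For each $s\in[\frac12,d-\frac12]$ there is a constant $\gamma_s\in[1/\Lambda,C_1]$ such that the following hold under $\mathbb P$, for any points $y_n$ with $|y_n|=n$.*

*(a) If $A$ is compact and carries a patch, then for all $\varepsilon>0$,*
$$
\mathbb P\big(T(A,y_n)>(\gamma_s+\varepsilon)n\big)=O(n^{-1/16}).
$$

*(b) There are $\mathcal F_0$-measurable compact sets $A_n$ such that $\mathbb EF_0(A_n,u(0))=o(n)$ and $T(A_n,y_n)/n\to\gamma_s$ in probability.*

*Proof.* Set
$$
U_y(f)=\sup_A\big\{\mathbb E_fT(A,y)-2C_1F_0(A,f)\big\},
$$
where $A$ ranges over compact sets carrying a patch. Lemma 4.2(a) gives
$$
-C(1+N_0(f))\le U_y(f)\le C_1|y|.
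$$
It also shows that any $A$ within $1$ of the supremum has $F_0(A,f)\le C(1+|y|+N_0(f))$. By isotropy, $a_n=\mathbb EU_{y_n}(u(0))$ depends only on $n$.

Let $n=n_1+\dots+n_j$ in positive integers, with $j\le n^{1/4}+2$. Let $A$ be $\mathcal F_0$-measurable with $\|F_0(A,u(0))\|_2\le Cn$. We claim that
$$
T(A,y_n)\le T(A,0)+\sum_ia_{n_i}+M+R,\tag{5.1}
$$
for some variables with $\mathbb EM=0$, $\mathbb EM^2\le C\sum n_i^2$ and $\mathbb E|R|\le Cjn^{3/4}$.

Divide the segment $[0,y_n]$ at points $0=z_0,\dots,z_j=y_n$ into lengths $n_i$. Divide time into blocks of length $L=n^{3/4}$, and set $\sigma_0=T(A,0)$. Given $\sigma_{i-1}$, choose $\sigma_i'$ uniformly in the first block beginning after $\sigma_{i-1}+1$. Let $\sigma_i$ be the first time from $\sigma_i'$ onwards at which the image of $A$ has $F_{z_i}\le F_*$.

By Lemma 4.2(b), the cost $F_{z_{i-1}}$ at time $\sigma_i'$ has bounded conditional moments given $\mathcal F_{\sigma_{i-1}}$. Hence $\|\sigma_i-\sigma_i'\|_2\le Cn_i$ and $\|\sigma_i\|_2\le Cn$. Write $a_{n_i}+\Delta_b$ for the average of $U_{z_i-z_{i-1}}(u(t,z_{i-1}+\cdot))$ over the $b$th block. If $b(i)$ is the block containing $\sigma_i'$, then
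$$
\mathbb E(\sigma_i-\sigma_i'\mid\mathcal F_{\sigma_{i-1}})\le a_{n_i}+\Delta_{b(i)}+C.
$$
Decay of correlations gives $\|\Delta_b\|_2\le Cn_iL^{-1/2}$, and $\|b(i)\|_2\le Cn/L$. By Cauchy–Schwarz, used twice,
$$
\mathbb E|\Delta_{b(i)}|\le Cn_iL^{-1/2}\sum_b\mathbb P(b(i)=b)^{1/2}\le Cn_iL^{-1/2}(n/L)^{1/2}=Cn_in^{-1/4}.
$$
Each wait lasts at most $3L$. So (5.1) holds, with $M$ the sum of the conditionally centred variables $\sigma_i-\sigma_i'$.

Now let $A_n$ be within $1$ of the supremum defining $U_{y_n}(u(0))$. Taking expectations in (5.1) gives
$$
a_n+C_1\mathbb EF_0(A_n,u(0))\le\sum_ia_{n_i}+Cjn^{3/4}.
$$
The case $j=1$ shows that $\mathbb EF_0(A_n,u(0))\le Cn^{3/4}$. The case $j=2$ shows that $(a_n)$ is subadditive up to an increasing error $\epsilon(n)=Cn^{3/4}$ with $\sum\epsilon(n)/n^2<\infty$. By the theorem of de Bruijn and Erdős [8], $a_n/n$ then has a limit, which we call $\gamma_s$.

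Take next $j=\lceil n^{1/8}\rceil$ nearly equal pieces. Then $\sum a_{n_i}=\gamma_sn+o(n)$ and $\mathbb E|M|+\mathbb E|R|\le Cn^{15/16}$, which proves (a). The same estimate gives $\mathbb E(T(A_n,y_n)-\gamma_sn)_+=o(n)$. Since $\mathbb ET(A_n,y_n)\ge a_n-1$, we obtain (b). Finally, (a) and the length bound in $\Omega_\ell$ give $\gamma_s\ge1/\Lambda$. ∎

## 6 Regular trajectories

For a matrix $M$, write $\wedge M$ for the induced map on the full exterior algebra. If $\det M=1$, then $1\le\|\wedge M\|=\|\wedge^kM\|$ for some $k\in\{1,\dots,d-1\}$. Call the least such $k$ the *index* of $M$.

Fix an integer $q\ge2$. Divide a trajectory of duration $q\ell$ into $q$ equal parts. Let $M_1,\dots,M_q$ be the derivatives of the flow along these parts, and set $M=M_q\cdots M_1$. Call the trajectory *regular* if
$$
\prod_i\|\wedge M_i\|\le e^\ell\,\|\wedge M\|,
$$
and define its index to be that of $M$.

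The next lemma is a finite-time substitute for the stable manifolds of Pesin theory, as used in [11]. It requires no hyperbolicity.

**Lemma 6.1.** *There is a constant $C$, independent of $q$, such that the following holds on $\Omega_\ell$ for all $\ell\ge\ell_0(q)$. Suppose that the trajectory from $x_0\in B(\ell)$ is regular on $[0,q\ell]$, with index $k$. Set $\Phi=\phi_{q\ell}$ and $s=k+1/q$. Then there is an absolutely continuous probability measure $\pi$ on $B(x_0,1)$, with $\Phi\pi$ supported in $B(\Phi(x_0),1)$, such that $I_{d-s}(\pi)\le e^{C\ell}$ and, for all $r>0$,*
$$
\iint_{|x-x'|\le r}(|\Phi(x)-\Phi(x')|\wedge1)^{-s}\,\pi(dx)\pi(dx')\le e^{C\ell}r^{d-s}.\tag{6.1}
$$

*Proof.* Set $L=e^{\Lambda\ell}$ and $\Phi_i=\phi_{i\ell}$, and consider the tube
$$
\mathcal T=\{x:|\Phi_i(x)-\Phi_i(x_0)|<L^{-d-2}\text{ for }0\le i\le q\}.
$$
For $x\in\mathcal T$, the derivatives $M_i(x)$ along its trajectory satisfy $\|\wedge M_i(x)-\wedge M_i\|\le dL^{-2}$. Expand the product and use regularity to obtain, for large $\ell$,
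$$
\prod_i\|\wedge M_i(x)\|\le2L\|\wedge M\|,\qquad\|\wedge D\Phi(x)-\wedge M\|\le2qdL^{-1}\|\wedge M\|.\tag{6.2}
$$

Choose a $k\times k$ minor of $M$, with columns $\mathcal I$ and rows $\mathcal J$, of modulus at least $c\|\wedge M\|$. Set
$$
\Theta(x)=\big(x_{\mathcal I^c},\Phi(x)_{\mathcal J}\big).
$$
By (6.2), $|\det D\Theta|\ge c\|\wedge M\|$ throughout $\mathcal T$.

By Cramer's rule, each entry of $D\Phi_i(D\Theta)^{-1}$ is a determinant divided by $\det D\Theta$. That determinant is the wedge product of some coordinate forms, one component of $d\Phi_i$, and some components of $d\Phi$. Writing $\Phi=\phi_{i\ell,q\ell}\circ\Phi_i$, we see that its modulus is at most $\|\wedge D\Phi_i\|\,\|\wedge D\phi_{i\ell,q\ell}\|\le2L\|\wedge M\|$. Hence
$$
\|D\Phi_i(D\Theta)^{-1}\|\le CL\quad\text{on }\mathcal T,\qquad0\le i\le q.
$$

Set $\delta=L^{-d-4}$. For $|w|\le\delta$, solve $\dot x=D\Theta(x)^{-1}w$ from $x_0$. Each $\Phi_i(x)$ moves at speed at most $CL\delta$, so the solution stays in $\mathcal T$ up to time $1$. This defines a smooth right inverse of $\Theta$ on $B(\Theta(x_0),\delta)$. Let $\pi$ be the image of the uniform distribution under this inverse. Since $\Theta\pi$ is uniform, for all $x,r,r'$,
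$$
\pi\{x':|x'-x|\le r,\ |\Phi(x')-\Phi(x)|\le r'\}\le C\delta^{-d}r^{d-k}(r')^k.\tag{6.3}
$$
Take $r'=1$ and sum over dyadic $r$ to obtain $I_{d-s}(\pi)\le Cq\delta^{-d}$.

On $\Omega_\ell$, the map $\Phi^{-1}$ is $L^q$-Lipschitz on $B(\Phi(x_0),1)$. Sum (6.3) over dyadic $r'\ge L^{-q}r/2$. The pairs with $r/2<|x-x'|\le r$ contribute to (6.1) at most
$$
C\delta^{-d}r^{d-k}\sum_{r'}(r')^{-1/q}\le CqL\delta^{-d}r^{d-s}.
$$
Since $d-s\ge1/2$, we may sum over smaller dyadic scales. The factor $q$ is absorbed when $\ell$ is large. ∎

**Lemma 6.2.** *Let $0<v'<v''$, and suppose that*
$$
\limsup_{n\to\infty}\mathbb P\Big(\sup_{|x|\le n}|\phi_n(x)-x|\ge v''n\Big)>0.
$$
*Then, for each $q\ge2$, there are $k$ and $p>0$, a sequence $\ell\to\infty$, and points $y_\ell$ of integer norm with $(v'q-1)\ell\le|y_\ell|\le(\Lambda q+1)\ell$, for which the following event has probability at least $p$: some $x_0\in B(\ell)$ has a regular trajectory on $[0,q\ell]$, of index $k$, with $|\phi_{q\ell}(x_0)-x_0-y_\ell|\le\ell$.*

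*Proof.* Work on $\Omega_{n^{2/3}}$ and take a trajectory with displacement at least $v''n$. Fix a large integer $h$. For $0\le j\le h$, divide $[0,n]$ into $q^j$ equal blocks, and let $\Sigma_j$ be the sum over blocks of $\log\|\wedge D\phi\|$ along the trajectory. Then
$$
0\le\Sigma_0\le\dots\le\Sigma_h\le d\Lambda n,
$$
so $\Sigma_{j+1}-\Sigma_j\le d\Lambda n/h$ for some $j<h$.

Set $\ell=nq^{-j-1}$. Each irregular block at level $j$ contributes more than $\ell$ to this difference. So the irregular blocks have total duration at most $qd\Lambda n/h$, and account for displacement at most $qd\Lambda^2n/h$. Choose $h$ to make this less than $(v''-v')n$. Then some regular block has displacement at least $v'q\ell$.

The number of possibilities for the level, the block and the index is bounded independently of $n$. The same is true for the starting point and the displacement, each specified to within $\ell$. One combination therefore has probability bounded below along a subsequence. Translate it to the origin of space and time. ∎

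## 7 The shape theorem

Define
$$
v=\limsup_{q\to\infty}\ \max_{1\le k\le d-1}\ \frac1{\gamma_{k+1/q}}\ \in[1/C_1,\Lambda].
$$
We show first that no trajectory is faster than $v$. The proof uses the energy method for intersecting sets in general position; see [14].

**Theorem 7.1.** *For every $v''>v$,*
$$
\mathbb P\Big(\sup_{|x|\le n}|\phi_n(x)-x|\ge v''n\Big)\to0.
$$

*Proof.* Suppose not. Fix $v'\in(v,v'')$ and a large $q$. Take $k,p,\ell,y_\ell$ from Lemma 6.2, and set $s=k+1/q$. Let $A$ be the set provided by Theorem 5.1(b) for the target $y_\ell$. We shall show that
$$
\liminf_\ell\mathbb P\big(T(A,y_\ell)\le(q+C)\ell\big)>0,\tag{7.1}
$$
where $C$ does not depend on $q$. Theorem 5.1(b) then gives $\gamma_s(v'q-1)\le q+C$. Letting $q\to\infty$ yields $v\ge v'$, a contradiction. Below, all constants which multiply $\ell$ are independent of $q$ and $p$.

First apply Lemma 4.2(b) to $A$, with target $0$, on $[0,\ell]$. The initial cost has mean $o(\ell)$. We therefore obtain a patch $(z,\mu)$ carried by $\phi_\ell(A)$ whose cost is tight as $\ell\to\infty$.

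Next set $t_1=\ell+1+C_3\ell$, with $C_3$ to be chosen, and write
$$
\psi=\phi_{\ell+1,t_1},\qquad\Phi=\phi_{t_1,t_1+q\ell}.
$$
With probability at least $p/2$, the field after time $t_1$ satisfies the time-shifted versions of both $\Omega_\ell$ and the event in Lemma 6.2. Condition on this part of the field, and take $x_0$ and $\pi$ from Lemma 6.1. For the exponent $d-s$ and the target $0$, the patch $(x_0,\pi)$ has cost at most $C\ell$.

Apply Lemma 4.2(b) to this patch and the time-reversed field, from $t_1$ back to $\ell+1$. Choose $C_3$ large enough to absorb the initial cost. With conditional probability at least $1/2$, we obtain a patch $(z',\pi')$ of bounded cost such that
$$
\pi'\le e^{C\ell}\psi^{-1}\pi.
$$

Hence there is a constant $R$, independent of $\ell$, such that with probability at least $p/8$ this construction succeeds and:

* $\mu$ and $\pi'$ are supported in $B(R)$;
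* $I_s(\mu)$, $I_{d-s}(\pi')$, $N_0(u(\ell))$ and $N_0(u(\ell+1))$ are at most $R$;
* $\psi$ is $e^{C\ell}$-Lipschitz on $B(R)$.

On this event, (6.1) gives, for all $r>0$,
$$
\iint_{|y-y'|\le r}(|\Phi\psi(y)-\Phi\psi(y')|\wedge1)^{-s}\,\pi'(dy)\pi'(dy')\le e^{C\ell}r^{d-s}.\tag{7.2}
$$

Nothing so far depends on the bridge $\beta$ over $[\ell,\ell+1]$. Condition on everything else, and write $\mathbb E'$ for expectation over $\beta$. Let $g$ be a density of $\pi'$ which vanishes off its support. With $\mathcal G$ as in Lemma 3.1, set
$$
\tilde\mu(dx)=1_{\{\beta\in\mathcal G\}}\,g(\phi_{\ell,\ell+1}(x))\,\mu(dx),
$$
and let $Z$ be its total mass. The lower bound in Lemma 3.1 gives $\mathbb E'Z\ge c(R)$. Writing $r=|x-x'|$, the upper bound gives
$$
\mathbb E'Z^2\le C(R)\iint r^{-d}\,(\pi'\otimes\pi')\{|y-y'|\le C(R)r\}\,\mu(dx)\mu(dx')\le C(R)\,I_s(\mu)\,I_{d-s}(\pi').
$$
In the same way, using (7.2),
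$$
\mathbb E'I_s(\phi_{\ell,t_1+q\ell}\,\tilde\mu)\le C(R)e^{C\ell}I_s(\mu).
$$

By the Paley–Zygmund and Markov inequalities, with probability bounded below we have both $Z\ge c(R)/2$ and $I_s(\phi_{\ell,t_1+q\ell}\tilde\mu/Z)\le e^{C\ell}$, once $\ell$ is large. This normalized measure is carried by $\phi_{t_1+q\ell}(A)\cap B(\Phi(x_0),1)$. Moreover $|\Phi(x_0)-y_\ell|\le2\ell$ and $N_{\Phi(x_0)}(u(t_1+q\ell))\le\ell$. Therefore
$$
F_{y_\ell}\big(\phi_{t_1+q\ell}(A),u(t_1+q\ell)\big)\le C\ell
$$
with probability bounded below. This last event is determined at time $t_1+q\ell$. So (7.1) follows from the Markov property and Lemma 4.2(a). ∎

We can now prove the main result.

**Theorem 7.2.** *Let $K\subseteq\mathbb R^d$ be compact, with $\dim_HK>d-1$. Then the following hold almost surely.*

*(a) $\phi_t(K)/t\to B(v)$ in the Hausdorff metric as $t\to\infty$.*

*(b) For all $\rho>0$ and $\varepsilon\in(0,v)$, and all sufficiently large $t$,*
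$$
B((v-\varepsilon)t)\subseteq S_t^\rho\subseteq B((v+\varepsilon)t).
$$

*In particular, $\operatorname{diam}\phi_t(K)/t\to2v$ and $|S_t^\rho|/t^d\to|B(v)|$.*

*Proof.* We begin with the upper bounds. Fix $v''>v$ and $\alpha>0$. For an integer $T$ and $z\in\mathbb Z^d$, set
$$
X_j(z)=\Big(T^{-1}\sup_{x\in T(z+[0,1)^d)}|\phi_{jT,(j+1)T}(x)-x|-v''\Big)_+.
$$
By Theorem 7.1, $X_j(z)\to0$ in probability as $T\to\infty$. By Lemma 2.1, $\mathbb P(X_j(z)>a)\le CT^de^{(C-a)T}$. So we can fix $T$ with $\|e^{(\alpha+1)X_j(z)}\|_5\le2$.

For a trajectory from $K$, let $z_j$ label the cube occupied at time $jT$. Then $|z_{j+1}-z_j|\le v''+\sqrt d+X_j(z_j)$, so
$$
\alpha\sum_{j<n}X_j(z_j)\le(v''+\sqrt d)n+(\alpha+1)\sum_{j<n}X_j(z_j)-\sum_{j<n}|z_{j+1}-z_j|.
$$
Exponentiate, sum over all sequences $(z_j)$ and apply (2.2). We obtain
$$
\mathbb E\sup_{x\in K}\exp\Big(\alpha\sum_{j<n}X_j(z_j)\Big)\le C(K)C_4^n,
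$$
where $C_4$ does not depend on $\alpha$ or $T$. By Borel–Cantelli, and using $\Omega_\ell$ with $\ell=\lceil t^{2/3}\rceil$ at intermediate times,
$$
\limsup_{t\to\infty}\sup_{x\in K}|\phi_t(x)|/t\le v''+(1+\log C_4)/\alpha\quad\text{almost surely}.
$$
Let $\alpha\to\infty$ and $v''\downarrow v$. This proves the upper bounds in (a) and (b).

For the lower bounds, fix a small $\varepsilon>0$. By the definition of $v$, there is an $s=k+1/q<\dim_HK$ with $1/\gamma_s>v-\varepsilon$. By Frostman's lemma [14], $K$ carries a patch for this exponent. Fix $\xi$ with $0<|\xi|\le v-\varepsilon$. Set $t_j=(1+\varepsilon)^j$, and let $y_j$ be a point of integer norm within distance $1$ of $t_j\xi$. Theorem 5.1(a) and Borel–Cantelli show that, almost surely, for large $j$,
$$
T(K,y_j)\le t_j-1.\tag{7.3}
$$

On the event (7.3), Lemma 4.2(b) bounds all moments of $F_{y_j}(\phi_t(K),u(t))$, uniformly in $t\ge t_j$. Hence, almost surely, this cost is at most $\varepsilon t$ for all large $j$ and all integers $t\in[t_j,t_{j+1}]$. Treating other times as before, we find that
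$$
\operatorname{dist}(t\xi,\phi_t(K))\le C\varepsilon t
$$
for all large $t$. Let $\xi$ range over a finite $\varepsilon/2$-net of $B(v-\varepsilon)$, and then let $\varepsilon\to0$. This proves (a).

Finally, fix $\rho>0$. Whenever the image of $K$ has $F_y\le F_*$, Lemma 3.1 shows that it meets $B(y,\rho/2)$ one time unit later with probability at least $c(\rho)$. By Lemma 4.2, the further time needed to return to $\{F_y\le F_*\}$ has bounded moments of all orders. By repeated trials, so does the time needed to meet $B(y,\rho/2)$.

Now start at time $T(K,y_j)$ and take $y\in B(y_j,\varepsilon t_j)$. By Lemma 4.2(a) and the preceding paragraph, $B(y,\rho/2)$ is met within a further time $C\varepsilon t_j$, except with probability $O(t_j^{-d-1})$. Sum over a $\rho/2$-net of such points $y$ and use (7.3). Almost surely, for large $j$,
$$
B(y_j,\varepsilon t_j)\subseteq S^\rho_{(1+C\varepsilon)t_j}.
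$$
Again let $\xi$ range over the finite net, and then let $\varepsilon\to0$. Since $S_t^\rho$ increases in both $t$ and $\rho$, this proves (b). ∎

The argument gives no closed formula for $v$. It also leaves open whether (b) holds with $\rho=0$, and whether sets of dimension at most $d-1$ spread at the same speed.
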